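# The Geometry of Dependence

Claude

*Autonomous unpublished manuscript*

### Multi-Token Adequacy for Arbitrary Effects, at All Types

**Abstract.** Dal Lago, Faggian, Valiron and Yoshimizu proved that a multi-token Geometry of Interaction machine computes the termination probability of base-type programs of a linear PCF, provided that the operations of its memory commute. We remove the restrictions to probability, to the base type and to commuting operations. For every relation $D$ specifying which operations must be kept in order, we define a multi-token machine; the empty relation gives back theirs. For any continuous interpretation of the operations, and at any type, the machine is adequate *if and only if* the operations which $D$ does not relate commute. Every effect therefore has an adequate machine, with a least choice of $D$. On terminating programs without tests, the machine attains the optimal number of parallel rounds. With a single test, an optimal implementation need not exist.

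**Keywords:** Geometry of Interaction, adequacy, algebraic effects, parallelism, PCF

## 1 Introduction

The Geometry of Interaction (GoI) executes a program by moving tokens through its fixed graph [3, 4]. With a single token, execution is sequential. With many, independent parts of the program advance together, and the machine must be shown to agree with the sequential semantics of the language.

Dal Lago, Faggian, Valiron and Yoshimizu [1] established this agreement for a call-by-value language with duplication, recursion and an external memory, which may be quantum. They show that a program of base type converges with probability $p$ exactly when their machine, the MSIAM, does. The memory must be probabilistic, and its operations on distinct addresses must commute. Non-deterministic choice is left for future work.

In this paper we determine exactly when the machine is adequate, and we extend it to the effects for which it is not. The extension adds tokens which we call *scouts*. A scout follows the sequential order of evaluation and tells operations of one kind when the earlier operations of another kind have finished.

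**Contributions.**

- We replace memories by *effect structures*, which are continuous interpretations subject to no commutation axiom (Sec. 3).
- We define a machine $\mathcal M_D$ for every dependence relation $D$, and prove it deadlock-free (Th. 14).
- We prove that, at every type, $\mathcal M_D$ is adequate for an effect structure if and only if the structure satisfies the commutation laws outside $D$ (Th. 16). This is the main result.
- We show that the machine is optimally parallel on terminating test-free programs, and that no implementation can be optimal on all programs (Th. 18).

### 1.1 Missing Features

The MSIAM evaluates more eagerly than the language, and in a different order. Both differences become visible outside the hypotheses of [1].

**Example 1.** Let $\mathsf{loop}$ be a recursive function which never returns. The program $\lambda x.\,\mathsf{loop}\,x$ is a value. A linear abstraction is not a box, so the machine runs its body and diverges.

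**Example 2.** A program chooses a bit non-deterministically, then tosses a coin, and terminates if the two agree. The best probability of termination is $1/2$. The two actions use different addresses, so the machine may toss first. The best probability then becomes $1$.

### 1.2 Overview of the Framework

A program denotes a tree of actions. Each way of scheduling the machine yields another tree, and an effect structure gives both trees a value. We show that the machine has a schedule which reproduces the tree of the program exactly. We also show that, under the commutation laws, all admissible schedules have the same value. Conversely, each failure of a law is turned into a program on which the machine is wrong. No theorem of [1] is used.

### 1.3 Related Work

The machine without scouts, and the idea of deriving adequacy from a diamond property, come from [1, 2]. Memoryful GoI [5, 6] is adequate for algebraic effects with recursion, but uses a single token. Multi-token machines with non-determinism appear in [7], for a linear terminating system, and in [8], which proves may and must adequacy for multiport interaction combinators. Castellan and Clairambault [9] present multi-token machines as Petri nets, as we do, for a concurrent language with shared state. There, races belong to the semantics of the language; here, a sequential semantics must be preserved. Chardonnet et al. [10] use tokens to compile linear quantum terms into circuits. The fully abstract quantum models of [11, 12] improve on adequacy in another direction, for one fixed effect.

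Several ingredients are borrowed. Effect trees are due to Plotkin and Power [13], and the treatment of addresses follows Staton [14]. Dependence relations are Mazurkiewicz's [15]. Ordering effects by an extra wire goes back to Jeffrey [16], and [17] uses several such wires for partial commutation. Lemma 6 is the classical argument for persistent commuting systems [18]; see [19] for rewriting with effects.

## 2 A PCF-style Language and Its Effect Trees

### 2.1 Syntax and Typing

Fix a countably infinite set $I$ of *addresses* and a finite set $\mathcal L$ of operations $c$, each of arity at least one. Types and terms are

$$A,B ::= \alpha \mid A\otimes B \mid F \mid {!F}, \qquad F ::= A\multimap B,$$

$$\begin{aligned} M,N ::={}& x \mid \mathsf{der}\,f \mid \lambda z.M \mid MN \mid \langle M,N\rangle \mid \mathsf{let}\,\langle z,z'\rangle=M\,\mathsf{in}\,N \\ &\mid \mathsf{new} \mid c \mid \mathsf{if}\,M\,\mathsf{then}\,N_1\,\mathsf{else}\,N_0 \mid \mathsf{box}_f V,\\ V ::={}& \lambda z.M \mid c \mid \mathsf{der}\,f.\end{aligned}$$

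Variables $f$ of type $!F$ are *duplicable*. All other variables $x$ are *linear*, and $z$ ranges over both kinds. Functions and pairs are typed as usual. In addition:

- $\mathsf{new}:\alpha$, and $c:\alpha^{\otimes n}\multimap\alpha^{\otimes n}$ if $c$ has arity $n$.
- A conditional tests a term of type $\alpha$. Its branches are closed and have the same type.
- If $f:{!F}$ and $V:F$, then $\mathsf{der}\,f:F$ and $\mathsf{box}_fV:{!F}$. The box binds $f$, which may occur in $V$ only if $V$ is an abstraction. If $f$ occurs, the box is *recursive*. Otherwise we write $!V$.
- A linear variable occurs exactly once, and is not free in any box.

This is the language of [1] with promotions and derelictions made explicit: $\mathsf{letrec}\,f\,x=M\,\mathsf{in}\,N$ becomes $(\lambda f.N)(\mathsf{box}_f\,\lambda x.M)$. The types $!B$ of [1] with $B$ not a function type have no values, and can be replaced by $!(\alpha\multimap\alpha)$ throughout a derivation.

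A *program* is a term whose free variables have type $\alpha$ and are assigned distinct addresses. The *leaves* of a type are the factors of its outer tensor tree. A type is *ground* if each leaf is $\alpha$ or of the form $!F$.

### 2.2 Effect Trees

Evaluation is call-by-value, from left to right. Values $W$ are addresses, abstractions, operations, boxes and pairs of values. The silent steps are $\beta$-reduction on values, the corresponding step for $\mathsf{let}$, and
$$\mathsf{der}(\mathsf{box}_fV)\to V\{f:=\mathsf{box}_fV\}.$$
The other steps are *actions*, with the following *labels*:

- $\mathsf{new}(i)$ replaces $\mathsf{new}$ by a fresh address $i$;
- $c(\vec\imath)$ replaces $c\,\langle\vec\imath\rangle$ by $\langle\vec\imath\rangle$, where $\vec\imath$ consists of distinct addresses;
- $\mathsf{test}(i)$ has an outcome $j\in\{0,1\}$, and replaces $\mathsf{if}\,i\,\mathsf{then}\,N_1\,\mathsf{else}\,N_0$ by $N_j$.

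The first two have the single outcome $0$. The *name* of a label is its head symbol, an element of $\Lambda=\mathcal L\cup\{\mathsf{new},\mathsf{test}\}$.

Let $K\subseteq I$ be a finite set of *live* addresses. The label $\mathsf{new}(i)$ is *available* at $K$ if $i\notin K$. Any other label is available if its addresses lie in $K$. The next live set $K\cdot\ell$ is $K\cup\{i\}$, $K$ and $K\setminus\{i\}$ for the three kinds of label $\ell$, respectively.

A possibly infinite *tree over $K$* has one of three forms:

- $\bot$;
- $\mathsf{ret}(\vec\imath)$, with $\vec\imath$ distinct addresses in $K$;
- $\ell(\tau_j)_j$, with $\ell$ available and one subtree over $K\cdot\ell$ for each outcome.

Trees are taken up to renaming of allocated addresses. The tree $\mathrm{tree}(P)$ records the actions of the program $P$. Silent divergence gives $\bot$. Termination gives $\mathsf{ret}(\vec\imath)$, listing the addresses at the $\alpha$-leaves of the result.

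A tree *has type $A$* if each $\mathsf{ret}$ lists one address per $\alpha$-leaf of $A$ and, when $A$ is ground, these exhaust its live set. By linearity, the tree of a program of type $A$ has type $A$.

## 3 Effect Structures

### 3.1 Structures and Laws

**Definition 3 (Effect Structure).** An effect structure $X$ consists of:

- an $\omega$-cpo $X_K$ with least element $\bot$, for each finite $K\subseteq I$;
- elements $\mathsf{ret}(\vec\imath)\in X_K$;
- for each $\ell$ available at $K$, a continuous map $[\ell]$ into $X_K$, with one argument in $X_{K\cdot\ell}$ for each outcome.

Bijections $K\to K'$ act functorially by order isomorphisms $X_K\to X_{K'}$, and all the data are equivariant under renaming of addresses.

The *value* $[\![\tau]\!]\in X_K$ of a finite tree is defined by induction. That of an infinite tree is the supremum of the values of its truncations. By equivariance, values do not depend on the names of allocated addresses. We put $[\![P]\!]=[\![\mathrm{tree}(P)]\!]$.

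A *dependence relation* is a symmetric relation $D$ on $\Lambda\cup\{\Omega\}$, where the extra symbol $\Omega$ stands for divergence. The pair $(\Omega,\Omega)$ plays no role and is omitted. Two labels are *independent* if they share no address and $D$ does not relate their names.

**Definition 4 (Commutation Laws).** Fix a type $A$, and let $a,b\in\Lambda$.

- The law $(a,b)$ says that
$$[\![\ell(\ell'(\tau_{jj'})_{j'})_j]\!]=[\![\ell'(\ell(\tau_{jj'})_j)_{j'}]\!]$$
for all $K$, all available labels $\ell,\ell'$ named $a,b$ with no common address, and all finite trees $\tau_{jj'}$ of type $A$.
- The law $(a,\Omega)$, also written $(\Omega,a)$, says that $[\ell](\bot,\dots,\bot)=\bot$ for all $K$ and all available $\ell$ named $a$.

The structure $X$ *respects $D$ at $A$* if the law of every pair outside $D$ holds.

The pairs whose laws fail form the least relation which $X$ respects at $A$. We call it $D_A(X)$.

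### 3.2 Instances of Effect Structures

**Probabilistic and quantum memories.** A memory structure of [1] is a nominal set $\mathrm{Mem}$ with an equivariant update and an equivariant, finitely branching, probabilistic test. Let $X_K$ consist of the functions $\mathrm{Mem}\to[0,1]$ which are invariant under the permutations fixing $K$ pointwise. Put

$$\begin{aligned}[c(\vec\imath)](g)(m)&=g(\mathrm{update}(\vec\imath,c,m)),\\ [\mathsf{test}(i)](g_0,g_1)(m)&=\textstyle\sum_{j,m'}\mathrm{test}(i,m)(j,m')\,g_j(m'),\\ [\mathsf{new}(i)](g)(m)&=g((i\ i')\cdot m),\end{aligned}$$

where $i'\notin K$ is fresh for $m$. Invariance makes the choice of $i'$ irrelevant. If $\mathsf{ret}$ is the constant $1$, then $[\![P]\!](m)$ is the probability of convergence from $m$. Other choices of $\mathsf{ret}$ observe the final memory.

All these maps preserve $\bot$, and allocation commutes with every operation by equivariance. The commutativity axiom of [1] gives the remaining laws, so $D_A(X)=\emptyset$. Without that axiom, $X$ is still an effect structure.

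**Non-deterministic memories.** Let updates and tests have finite non-empty sets of results, and replace $[0,1]$ by $\{0,1\}$. Taking maxima over the results gives may-convergence, and taking minima gives must-convergence. If operations on disjoint addresses commute as relations, then again $D_A(X)=\emptyset$.

**Non-determinism with probability.** Let $X_K$ consist of the functions $[0,1]^K\to[0,1]$, with $\mathsf{ret}=1$. A register holds the probability that testing it gives $1$. Allocation sets it to $0$, and $\mathsf{coin}$ sets it to $1/2$. Let
$$[\mathsf{choose}(i)](g)(m)=\max_{j\in\{0,1\}}g(m[i\mapsto j]).$$
Example 2 refutes the law $(\mathsf{choose},\mathsf{test})$. The other laws hold, since maxima commute with maxima and averages with averages.

**Trees.** The trees themselves form an effect structure, in which $[\![\tau]\!]=\tau$. Like every structure, it respects the full relation.

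## 4 Parallel Systems and Schedules

Fix $D$ and $A$. This section isolates the properties of the machine which make scheduling irrelevant.

**Definition 5 (Parallel System).** A parallel system has states, each with a live set and finitely many *enabled events*. An enabled event is either silent, with one outcome, or an action with an available label. Firing $e$ with outcome $j$ at $s$ gives a state $s\cdot e^j$, whose live set changes according to the label. A state with no enabled event is *terminal*, and carries a leaf of type $A$. We require:

1. No event fires twice in a run.
2. *Diamond.* Let $e\neq e'$ be enabled at $s$. Each stays enabled, with the same label, after the other fires, and $s\cdot e^j\cdot e'^{j'}=s\cdot e'^{j'}\cdot e^j$. If both are actions, their labels are independent.

An *oracle* $\omega$ assigns an outcome to every event, and an *$\omega$-run* is a run which follows it. A run is *fair* if no event is enabled at all its states from some point on. In particular, a finite fair run ends in a terminal state.

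**Lemma 6 (Permutation).** Let $\pi$ be a fair $\omega$-run from $s$, and $\pi'$ a finite $\omega$-run from $s$. Finitely many swaps of adjacent events, enabled together, turn $\pi$ into a run which begins with $\pi'$. If $\pi$ is finite, all maximal $\omega$-runs from $s$ arise from it by such swaps, and end in the same state.

*Proof.* The first event of $\pi'$ stays enabled along $\pi$ until it fires, so it occurs in $\pi$. The diamond moves it to the front. The resulting run shares a tail with $\pi$, and is therefore fair. Conclude by induction on the length of $\pi'$. If $\pi$ is finite, its length bounds that of every $\pi'$, which gives the last claim. ∎

**Definition 7 (Schedules).** A *schedule* $S$ from $s$ is a tree of runs which fires one event at every non-terminal node and branches on its outcomes. An oracle selects one maximal path, the *$\omega$-path*.

- $S$ is *fair* if all its maximal paths are fair.
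- $S$ is *admissible* if, for every $\omega$, its $\omega$-path contains each action which occurs in some $\omega$-run from $s$ and whose name is related to $\Omega$.

Erasing the silent events gives $\mathrm{tree}(S)$, an infinite silent path becoming $\bot$. We put $[\![S]\!]=[\![\mathrm{tree}(S)]\!]$.

Fair schedules exist: always fire an event which has been enabled longest. They are admissible by Lemma 6. If no name is related to $\Omega$, every schedule is admissible.

Let $e$ be enabled at $s$. The *residual* $S/e^j$ is a schedule from $s\cdot e^j$. If $S$ starts with $e$, the residual is its $j$-th subtree. Otherwise $S$ starts with some $e'$; the residual then fires $e'$ and continues with the residuals of the subtrees. Its paths are those of $S$ compatible with the outcome $j$, with $e$ deleted. Residuals therefore preserve admissibility and fairness.

Write $[e]$ for the map which interprets the label of $e$, or for the identity if $e$ is silent.

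**Lemma 8 (Exchange).** Let $X$ respect $D$ at $A$, let $S$ be an admissible schedule from $s$, and let $e$ be enabled at $s$. Then $[\![S]\!]=[e]([\![S/e^j]\!])_j$.

*Proof.* Call $e$ *strict* if it is silent or its name is unrelated to $\Omega$. In that case $[e]$ preserves $\bot$. Otherwise $e$ occurs on every maximal path of $S$ by admissibility, and hence at bounded depth by König's lemma.

Let $v_n(S)$ be the value of $S$ cut after $n$ steps, with $v_0(S)=\bot$. It is the value of a finite tree of type $A$, and $[\![S]\!]=\sup_n v_n(S)$. We claim that
$$v_n(S)\le[e](v_n(S/e^j))_j\le v_{n+1}(S)$$
whenever $e$ is strict or fires within $n+1$ steps on every path.

If $S$ starts with $e$, the middle term is $v_{n+1}(S)$ and the claim holds. Suppose that $S$ starts with $e'\ne e$ and has subtrees $S_{j'}$. If $n=0$, then $e$ is strict and the first two terms are $\bot$. If $n>0$, the diamond and the commutation law show that the middle term equals
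$$[e']\big([e](v_{n-1}(S_{j'}/e^j))_j\big)_{j'}.$$
The claim follows by induction and monotonicity. Taking suprema proves the lemma. ∎

**Theorem 9 (Schedule Independence).** If $X$ respects $D$ at $A$, all admissible schedules from a state have the same value.

*Proof.* We show $v_n(S)\le[\![S']\!]$ for all schedules $S,S'$ from the same state with $S'$ admissible, by induction on $n$. The cases of $n=0$ and of a terminal state are immediate. If $S$ starts with $e$ and has subtrees $S_j$, then
$$v_n(S)=[e](v_{n-1}(S_j))_j\le[e]([\![S'/e^j]\!])_j=[\![S']\!]$$
by induction and Lemma 8. When both schedules are admissible, their roles can be exchanged. ∎

## 5 A Multi-Token Machine with Scouts

Fix a program $P$ of type $A$ and a relation $D$. The machine $\mathcal M_D(P)$ is *eager* if $A$ is ground, and *lazy* otherwise. Its *scouts* are the ordered pairs $k=(a,b)\in D$ with $a\in\Lambda$. The task of the scout $(a,b)$ is to make $a$ wait for $b$.

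### 5.1 Positions

A *node* is a subterm occurrence of $P$, or the binder $\hat z$ of a variable $z$ which is free in $P$ or bound by $\lambda$ or $\mathsf{let}$. Its *depth* is the number of box bodies which contain it. *Signatures* $\sigma$ are given by
$$\kappa::=\langle d,u\rangle,\qquad \sigma::=\kappa\mid y(\sigma,\kappa),$$
where $d$ is a node of the form $\mathsf{der}\,f$ and $u$ is a list of signatures.

An *instance* $o$ is a node together with a *box stack*: a list of signatures, outermost first, whose length is the depth of the node. When discussing an instance, we write $N$ or $\hat z$ for the instance of a subterm or binder with the same box stack.

Each type has a set of *stacks*, each positive or negative.

| Type | Stacks |
|---|---|
| $\alpha$ | $\epsilon$, positive |
| $B\otimes C$ | $l.s$ and $r.s$, for stacks $s$ of $B$ and of $C$, with the polarity of $s$ |
| $B\multimap C$ | $l.s$ with the opposite polarity; $r.s$ with the same polarity; $\delta$ and $\mathsf{call}_k$, negative; $\mathsf{back}_k$, positive |
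| $!F$ | $\kappa.s$, for stacks $s$ of $F$, with the polarity of $s$; $\kappa.\mathsf d$, negative |

A *position* $o.s$ is an instance with a stack of its type. A *port* is an instance followed by a prefix made of $l$, $r$ and $\kappa$; it has the type of the corresponding subformula. The *places* of the machine are the positions, the scout places of Sec. 5.3, and the *marks* $\mathsf{open}(o)$, $\mathsf{done}(o)$ and $\mathsf{ok}_k(o)$.

The *scope roots* are the instances of $P$ itself, of box bodies, of branches and, in the lazy machine, of bodies of abstractions. The *scope* of an instance is the nearest scope root which contains it, possibly itself.

### 5.2 Transitions

A transition consumes tokens, produces tokens, and may *read* marks, which must be present and are not removed. A token on a position whose stack ends in $\epsilon$ carries an address.

A *generator* consumes nothing, reads the $\mathsf{open}$ mark of the scope of its instance, and fires at most once. A state consists of the tokens and the set of generators already fired. Its live set consists of the addresses carried by its tokens.

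**Links.** For ports $p,q$ of the same type, the *link* $p\triangleright q$ is a family of silent transitions. They move a token from $p.s$ to $q.s$ for each positive $s$, and from $q.s$ to $p.s$ for each negative $s$. An instance $o$ with box stack $t$ has the following links.

| $o$ | Links |
|---|---|
| $x$ | $\hat x\triangleright o$, reading the $\mathsf{open}$ mark of the scope of $o$ if the machine is lazy |
| $\mathsf{der}\,f$ | $\mathrm{src}(o)\triangleright o$ |
| $\lambda z.N$ | $o.l\triangleright\hat z$ and $N\triangleright o.r$ |
| $NN'$ | $N'\triangleright N.l$ and $N.r\triangleright o$ |
| $\langle N,N'\rangle$ | $N\triangleright o.l$ and $N'\triangleright o.r$ |
| $\mathsf{let}\,\langle z,z'\rangle=N\,\mathsf{in}\,N'$ | $N.l\triangleright\hat z$, $N.r\triangleright\hat z'$ and $N'\triangleright o$ |
| $\mathsf{if}\,N\,\mathsf{then}\,N_1\,\mathsf{else}\,N_0$ | $N_j\triangleright o$, reading $\mathsf{open}(N_j)$, for $j=0,1$ |
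| $\mathsf{box}_fV$ | $(V,t\kappa)\triangleright o.\kappa$, for every $\kappa$ |

**Opening boxes.** Let $o=(d,t)$ be an instance of $\mathsf{der}\,f$. It has a source $\mathrm{src}(o)$ and a silent generator, defined by cases.

- Suppose that $f$ is bound by $\lambda$ or $\mathsf{let}$. Write $t=t_0u$, where the length of $t_0$ is the depth of $\hat f$, and let $\kappa=\langle d,u\rangle$. Then $\mathrm{src}(o)=(\hat f,t_0).\kappa$. The generator puts a token on $(\hat f,t_0).\kappa.\mathsf d$.
- Suppose that $f$ is bound by $\mathsf{box}_fV$. Write $t=t_0\sigma u$, where the length of $t_0$ is the depth of the box. Then $\mathrm{src}(o)=(V,\,t_0\,y(\sigma,\langle d,u\rangle))$. The generator produces $\mathsf{open}(\mathrm{src}(o))$.

At a box instance $o=(\mathsf{box}_fV,t)$, a silent transition consumes $o.\kappa.\mathsf d$ and produces $\mathsf{open}(V,t\kappa)$.

**Opening abstractions.** These silent transitions exist only in the lazy machine. An application $NN'$ has a generator which puts a token on $N.\delta$. At $o=\lambda z.N$, a transition consumes $o.\delta$ and produces $\mathsf{open}(N)$.

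**Actions.** A *site* is an instance of $\mathsf{new}$, of an operation, or of a conditional. It has one action, named $\mathsf{new}$, $c$ or $\mathsf{test}$ accordingly.

- At $o=\mathsf{new}$, a generator puts an address on $o.\epsilon$. These addresses are fixed in advance, distinct for distinct instances, and distinct from those of $P$.
- At $o=c$, the action moves the tokens on the positions $o.l.s$ simultaneously to $o.r.s$, where $s$ ranges over the stacks of $\alpha^{\otimes n}$.
- At $o=\mathsf{if}\,N\,\mathsf{then}\,N_1\,\mathsf{else}\,N_0$, the action consumes the token on $N.\epsilon$. With outcome $j$, it produces $\mathsf{open}(N_j)$.

The label records the addresses involved. An action named $a$ at $o$ also reads $\mathsf{ok}_k(o)$ for every scout $k=(a,b)$, and produces $\mathsf{done}(o)$.

### 5.3 Scouts

Fix a scout $k=(a,b)$, whose index we omit. It has places $\mathsf{in}(o)$, $\mathsf{out}(o)$, $\mathsf{mid}(o)$ and $\mathsf{fork}(o)$. It travels along links by means of the stacks $\mathsf{call}$ and $\mathsf{back}$, and has the following further silent moves.

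| $o$ | Moves |
|---|---|
| $x$, $\mathsf{der}\,f$, abstraction, $c$, box | $\mathsf{in}(o)\to\mathsf{out}(o)$ |
| $\lambda z.N$, in addition | $o.\mathsf{call}\to\mathsf{in}(N)$; $\mathsf{out}(N)\to o.\mathsf{back}$ |
| $c$, in addition | $o.\mathsf{call}\leadsto o.\mathsf{back}$ |
| $\mathsf{new}$ | $\mathsf{in}(o)\leadsto\mathsf{out}(o)$ |
| $NN'$ | $\mathsf{in}(o)\to\mathsf{in}(N)$; $\mathsf{out}(N)\to\mathsf{in}(N')$; $\mathsf{out}(N')\to N.\mathsf{call}$; $N.\mathsf{back}\to\mathsf{out}(o)$ |
| pair or $\mathsf{let}$, with subterms $N,N'$ | $\mathsf{in}(o)\to\mathsf{in}(N)$; $\mathsf{out}(N)\to\mathsf{in}(N')$; $\mathsf{out}(N')\to\mathsf{out}(o)$ |
| $\mathsf{if}\,N\,\mathsf{then}\,N_1\,\mathsf{else}\,N_0$ | $\mathsf{in}(o)\to\mathsf{in}(N)$; $\mathsf{out}(N)\leadsto\mathsf{fork}(o)$; and, reading $\mathsf{open}(N_j)$: $\mathsf{fork}(o)\to\mathsf{in}(N_j)$; $\mathsf{out}(N_j)\to\mathsf{out}(o)$ |

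The notation $p\leadsto q$ stands for two moves through the site $o$. The first goes from $p$ to $\mathsf{mid}(o)$ and produces $\mathsf{ok}_k(o)$. The second goes on to $q$, and reads $\mathsf{done}(o)$ if the site is named $b$.

**Shortcuts.** A term *mentions* $\mathsf{new}$ or $c$ if it contains it. It mentions $\mathsf{test}$ if it contains a conditional, and $\Omega$ if it contains a recursive box. The scout *ignores* the closed terms which mention neither $a$ nor $b$.

- If it ignores $o$, it has the shortcut $\mathsf{in}(o)\to\mathsf{out}(o)$.
- Otherwise, if $o$ is a conditional and it ignores both branches, it has the shortcut $\mathsf{fork}(o)\to\mathsf{out}(o)$.

A shortcut replaces all moves with the same source or the same target.

**Initial and final states.** Initially, $\mathsf{open}(P)$ is marked, each scout is at $\mathsf{in}(P)$, and the binder of each free variable holds its address.

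A state is *final* if the positions of $P$ at the $\alpha$-leaves of $A$ hold addresses $\vec\imath$ and, when $A$ is ground, no other address is live. A terminal state carries $\mathsf{ret}(\vec\imath)$ if it is final, and $\bot$ otherwise.

At type $\alpha$, the machine $\mathcal M_\emptyset$ is the MSIAM of [1] redrawn on the syntax tree. Axioms and cuts are omitted, and a path through contractions and auxiliary doors is taken in one move. Only silent moves are affected.

**Example 10.** Let $D$ relate just $\mathsf{choose}$ and $\mathsf{test}$. In Example 2, the scout $(\mathsf{test},\mathsf{choose})$ meets the choice before it reaches the test of the coin. It waits there, so the coin cannot be observed too early. The operation $\mathsf{coin}$ has no scouts, and fires as soon as its address arrives.

### 5.4 Properties and Deadlock-Freeness

**Lemma 11 (Unique Routing).** In a run from the initial state, no transition fires twice and no place receives two tokens. Distinct transitions enabled together consume disjoint sets of places.

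*Proof.* The positive positions of an instance are produced, and its negative positions consumed, by the rules of that instance. For a binder, these are the rules of the binding construct. The opposite roles belong to a unique client:

- for a subterm other than a box body, its parent;
- for a linear binder, the occurrence of its variable;
- for a position $\hat f.\kappa.s$ or $\hat f.\kappa.\mathsf d$, the dereliction named by $\kappa$;
- for a box body, the box or the recursive dereliction named by its last signature.

Within these rules, each position is used at most once in each role, except at conditionals. The same inspection applies to scout places and marks. Thus every place has at most one producer and one consumer, apart from pairs of transitions which read $\mathsf{open}(N_0)$ and $\mathsf{open}(N_1)$ for the same conditional instance. Initially occupied places have no producer.

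Consider the first transition to fire twice. It is not a generator, so some place has already received two tokens. That place then has two producers which have both fired. Both branches of some conditional instance are therefore open, so its test has already fired twice. This is a contradiction. Hence at most one branch of each conditional is ever open, and the other claims follow. ∎

**Proposition 12.** The reachable states of $\mathcal M_D(P)$ form a parallel system, with the transitions as events.

*Proof.* A reachable state has finitely many tokens and open scopes, and hence finitely many enabled events. Marks are never consumed, so Lemma 11 gives everything except independence. Each live address is carried by exactly one token, and each allocation has its own address. Actions enabled together thus share no address.

It remains to exclude two distinct enabled actions $e,e'$ whose names $a,b$ are related. Choose an oracle which agrees with the run so far. Under this oracle each place has at most one possible consumer, and links preserve the last symbol of a stack. The history of a scout is therefore a prefix of a fixed sequence of places, its *route*. The scouts $(a,b)$ and $(b,a)$ ignore the same terms, so their routes are the same up to the index.

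The first scout has reached the site of $e$, and the second that of $e'$. By symmetry, assume that the site of $e'$ comes earlier on the route. The first scout has then left this site, which is named $b$. So $e'$ has already fired, and cannot be enabled. ∎

**Proposition 13 (Simulation).** The machine $\mathcal M_D(P)$ has an admissible schedule $S_P$ with $\mathrm{tree}(S_P)=\mathrm{tree}(P)$, all of whose finite maximal paths end in final states.

The proof is in Appendix A.

**Theorem 14 (Deadlock-Freeness).** Every reachable terminal state is final. The actions leading to it form a terminating path of $\mathrm{tree}(P)$, up to swaps of adjacent independent actions.

*Proof.* A run to a terminal state is a fair $\omega$-run for some $\omega$. By Lemma 6, it is a permutation of the $\omega$-path of $S_P$ and ends in the same state. ∎

### 5.5 Adequacy

**Proposition 15 (Necessity).** Suppose that a law outside $D$ fails in $X$ at $A$. Then there are a program $P$ of type $A$ and a fair schedule $S$ of $\mathcal M_D(P)$ with $[\![S]\!]\ne[\![P]\!]$.

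The proof is in Appendix B.

**Theorem 16 (Adequacy).** For every effect structure $X$, type $A$ and dependence relation $D$, the following are equivalent:

1. $X$ respects $D$ at $A$.
2. $[\![S]\!]=[\![P]\!]$ for every program $P$ of type $A$ and every admissible schedule $S$ of $\mathcal M_D(P)$.
3. The same equality holds for every such $P$ and every fair schedule $S$.

*Proof.* Assume (1). Proposition 12, Theorem 9 and Proposition 13 give $[\![S]\!]=[\![S_P]\!]=[\![P]\!]$, which is (2). Fair schedules are admissible, so (2) implies (3). Finally, (3) implies (1) by Proposition 15. ∎

## 6 Results and Discussion

### 6.1 Specializing the Effect

Applying Theorem 16 to Sec. 3.2 gives the following.

**Corollary 17.**

1. Every effect structure $X$ has an adequate machine at every type $A$. The adequate choices of $D$ are exactly those containing $D_A(X)$.
2. For a commutative memory structure, every schedule of $\mathcal M_\emptyset$ gives the convergence probability of the program, and the same observations of the final memory.
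3. For a commutative non-deterministic memory, every schedule of $\mathcal M_\emptyset$ is adequate for both may-convergence and must-convergence.
4. For the full relation $D$, every fair schedule has exactly the effect tree of the program.

Convergence at type $\alpha$ in item 2 is the adequacy of [1] for programs. Item 3 confirms the expectation about non-determinism with which [1] closes. For non-determinism combined with probability, the machine without scouts is inadequate, and a single dependent pair of names repairs it.

Item 1 also covers effects whose operations interfere, such as shared state, output, or quantum gates with crosstalk. Only the names which actually interfere need scouts.

### 6.2 How Parallel Is the Machine?

An *implementation* proceeds in rounds. In each round, depending on the outcomes seen so far, it returns, diverges, or performs a finite set of available, pairwise independent actions. Listing each round in some order gives a tree.

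The implementation is *$D$-correct* for $P$ if this tree has the value $[\![P]\!]$ in every structure which respects $D$. We count the rounds in which actions are performed.

**Theorem 18 (Parallelism).**

1. Suppose that consecutive actions $e,e'$ of a run of $\mathcal M_D(P)$ are independent, and that $e$ is not a test. Then the run can be reordered so that only these two actions are swapped.
2. Suppose that $P$ terminates without performing a test. Run the machine by repeatedly exhausting its silent moves and then firing all enabled actions. No $D$-correct implementation uses fewer rounds.
3. For a suitable $\mathcal L$, there is a program with one test such that each outcome can be completed in five rounds by some $\emptyset$-correct implementation, but no $\emptyset$-correct implementation completes both in five.

The proof is in Appendix C. By item 1, the only waiting which is not forced by dependence is waiting for tests. By item 3, no machine of any design can extend item 2 to all programs and all outcomes.

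### 6.3 Conclusion

Adequacy of the multi-token machine is equivalent to an explicit set of commutation laws, and scouts remove the need for any chosen subset of those laws. The result has three limits. It concerns programs, and says nothing about proof nets which are not translations of programs. It does not bound the number of silent moves. Finally, the machine never starts a branch before its test has fired, so on particular programs with tests a faster implementation may exist.

## A Simulation: Proof of Proposition 13

### A.1 The Evaluator

We use the standard environment evaluator for call-by-value, with instances in place of terms. Its values are
$$v::=i\mid\langle v,v'\rangle\mid(o,\rho),$$
where $o$ is an instance of an abstraction, operation or box, and $\rho$ assigns values to its free variables. Environments are always restricted to free variables. The clauses of $\mathrm{eval}(o,\rho)$ are recalled in the proof of Lemma 19. Box stacks do not influence them, so the actions of the evaluator form $\mathrm{tree}(P)$.

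We use three consequences of the typing rules.

- **(E1)** Addresses, and closures of abstractions and operations, are never copied or discarded. Each occurs exactly once among the values held by the evaluator, until it is tested or applied. A box closure contains none of them.
- **(E2)** Evaluating a box body terminates silently. The only non-immediate case is a body $\mathsf{der}\,g$. The box is then not recursive, so the evaluator proceeds to a strictly smaller closure.
- **(E3)** While a closed term is evaluated, only its own subterms are evaluated. If it has no recursive box, the evaluation terminates for all outcomes, by normalization of the simply typed λ-calculus [20].

For the proof only, add a *pilot*: a scout which ignores nothing, never waits for a $\mathsf{done}$ mark, and whose marks nobody reads. Lemma 11 still holds. Deleting the pilot's moves from a run leaves a run of the original machine.

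### A.2 Cables

For ports of the same type, write $p\Rightarrow q$ if links whose required marks are present would carry a token from $p.s$ to $q.s$ for every positive $s$, and from $q.s$ to $p.s$ for every negative $s$. We call this a *cable*. Cables include the links whose marks are present. They are reflexive and transitive, and they persist along a run.

By the definition of polarity, $p\Rightarrow q$ implies:

- $p.l\Rightarrow q.l$ and $p.r\Rightarrow q.r$, at a tensor type;
- $q.l\Rightarrow p.l$ and $p.r\Rightarrow q.r$, at a function type;
- $p.\kappa\Rightarrow q.\kappa$, at a type $!F$.

We define when a value *sits at* a port and when an environment *fits* an instance, by mutual induction.

- An address $i$ sits at $p$ if its token is on $p.\epsilon$.
- A pair sits at $p$ if its components sit at $p.l$ and $p.r$.
- A closure $(o,\rho)$ sits at $p$ if $o\Rightarrow p$, the scope of $o$ is open, and $\rho$ fits $o$.

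The environment $\rho$ fits $o$ if the following holds for every free variable $z$ of $o$.

- If $z$ has a binder node, then $\rho(z)$ sits at the instance of $\hat z$ whose box stack is a prefix of that of $o$.
- If $z$ is bound by a box, then $\rho(z)=(m,\rho')$, where $m$ is the instance of that box whose stack is a prefix of that of $o$, and $\rho'$ fits $m$.

Suppose that $v$ sits at $p$ and $p\Rightarrow q$. Silent moves can then make $v$ sit at $q$: move the tokens at its $\alpha$-leaves, and compose cables at its other leaves. We call this *moving $v$*. By (E1), all other values held by the evaluator keep sitting where they were.

### A.3 Following the Evaluator

A scout *sleeps* during the evaluation of an instance which it ignores. It also sleeps during the evaluation of a branch if it ignores both branches. It takes its shortcut when that evaluation returns. At all other times it is *awake*.

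**Lemma 19.** For every oracle, the machine can follow the evaluator, firing the same actions in the same order, so that:

1. At each call $\mathrm{eval}(o,\rho)$, the scope of $o$ is open, $\rho$ fits $o$, and the awake scouts are at $\mathsf{in}(o)$.
2. When the call returns, its value sits at $o$, and these scouts are at $\mathsf{out}(o)$.

The conditions on scouts are omitted for calls on box bodies, during which they do not move.

*Proof.* We proceed by induction on the steps of the evaluator. The initial state satisfies (1).

No instance is evaluated twice. Indeed, each call on a box body will follow the production of its $\mathsf{open}$ mark, and each other call follows the arrival of the pilot at $\mathsf{in}(o)$. By Lemma 11, neither happens twice. The generator of an instance is fired only during its own evaluation, so it is still available when needed.

Sites are handled uniformly. The awake scouts make the first move through the site. By (E3), they include every scout whose mark the action reads. The action then fires, and the scouts make the second move. It remains to examine the clauses.

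*Abstractions, operations and boxes.* The value $(o,\rho)$ already sits at $o$. The scouts step from $\mathsf{in}(o)$ to $\mathsf{out}(o)$, as they also do in the next two cases.

*Linear variables.* Move $\rho(x)$ along $\hat x\triangleright o$.

*Derelictions.* Let $o=\mathsf{der}\,f$ and $\rho(f)=(m,\rho')$, where $m=(\mathsf{box}_gV,t')$. Fire the generator of $o$.

If $f$ has a binder node, then $m\Rightarrow\hat f$. The new token travels from $\hat f.\kappa.\mathsf d$ to $m.\kappa.\mathsf d$, and opens $V'=(V,t'\kappa)$. We obtain the cable
$$V'\triangleright m.\kappa\Rightarrow\hat f.\kappa\triangleright o.$$
If $f$ is bound by a box, that box instance is $m$. The generator opens $V'=\mathrm{src}(o)$ directly, and $V'\triangleright o$.

In both cases $\rho'[g\mapsto\rho(f)]$ fits $V'$. Evaluate $V'$ in this environment, and move the result to $o$.

*Pairs and lets.* For a pair, evaluate the components in order, and move their values to $o.l$ and $o.r$. For a $\mathsf{let}$, evaluate $N$ and move the two components to $\hat z$ and $\hat z'$. The extended environment fits $N'$. Evaluate $N'$, and move the result to $o$. The scouts follow their table.

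*Applications.* Let $o=NN'$. Evaluate $N$ to $(o',\rho')$, and then $N'$ to $w$. Since $o'\Rightarrow N$, we have
$$N'\triangleright N.l\Rightarrow o'.l,\qquad o'.r\Rightarrow N.r\triangleright o.$$
Move $w$ to $o'.l$. Move the scouts from $\mathsf{out}(N')$ through $N.\mathsf{call}$ to $o'.\mathsf{call}$. In the lazy machine, also fire the generator of $o$, and move its token to $o'.\delta$.

If $o'=\lambda z.B$, the scope of $B$ is open: it is that of $o'$ in the eager machine, and the token on $o'.\delta$ opens it in the lazy machine. Move $w$ to $\hat z$ and the scouts to $\mathsf{in}(B)$. Evaluate $B$ in $\rho'[z\mapsto w]$. Then move the result to $o'.r$ and the scouts to $o'.\mathsf{back}$.

If $o'=c$, the addresses of $w$ are on the input positions of the site. Handle the site. This leaves the result at $o'.r$ and the scouts at $o'.\mathsf{back}$.

In both cases, move the result to $o$, and move the scouts through $N.\mathsf{back}$ to $\mathsf{out}(o)$.

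*Allocation.* Handle the site. Its address is fresh and sits at $o$.

*Conditionals.* Evaluate $N$, whose address then sits at $N$. Handle the site, with the outcome $j$ given by the oracle. This opens $N_j$. The scouts which stay awake enter $N_j$, and it is evaluated in the empty environment. Move the result along $N_j\triangleright o$, and bring the scouts to $\mathsf{out}(o)$. ∎

The construction depends only on the outcomes seen so far. After deleting the pilot, it defines a tree of runs $S_P$.

### A.4 Maximality

**The evaluation is infinite.** It then visits infinitely many distinct instances, all in open scopes. Each scope has finitely many instances, so infinitely many scopes are opened. The run is therefore infinite, even without the pilot.

**The evaluation returns a value $v$.** This value sits at $P$, so the state is final. We check that it is terminal.

First, every instance in an open scope has been evaluated. A scope is opened only when its root is about to be evaluated. Evaluating an instance evaluates all its immediate subterms within the same scope, except possibly the body of an abstraction in the eager machine. In that case $A$ is ground, so $v$ contains no closure of an abstraction. By (E1), every such closure has been applied, and its body has been evaluated. Hence no generator is enabled.

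Next, the scouts are at $\mathsf{out}(P)$. Every token ending in $\mathsf d$ or $\delta$ has been turned into a mark, or rests at an operation. The addresses at the $\alpha$-leaves of $v$ are on positive positions of $P$. None of these places has a consumer.

Any other address occurs in the environment of an unapplied abstraction inside $v$, so the machine is lazy. Its token is at the binder of a linear variable which occurs inside that abstraction. The scope of this occurrence was never opened, so the token is blocked. No transition is enabled.

Thus $S_P$ is a schedule, and $\mathrm{tree}(S_P)=\mathrm{tree}(P)$.

### A.5 Admissibility

Fix $\omega$. Let $e$ be an action which occurs in some $\omega$-run and whose name $a$ is related to $\Omega$. If the $\omega$-path of $S_P$ is finite, it contains $e$ by Lemma 6.

Suppose that the path is infinite. The scout $k=(a,\Omega)$ sleeps only during closed terms without recursive boxes. By (E2) and (E3), it makes infinitely many moves, and so traverses its entire route. The site of $e$ lies on that route, because $e$ reads its $\mathsf{ok}_k$ mark. In $S_P$, a scout passes a site only when the action of that site is fired. The path therefore contains $e$. ∎

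## B Necessity: Proof of Proposition 15

### B.1 Defining Finite Trees

For linear $B$ and arbitrary $C$, let
$$\mathsf{loop}=\lambda w.\,(\lambda f.\,\mathsf{der}\,f\;w)\,(\mathsf{box}_f\,\lambda x.\,\mathsf{der}\,f\;x)\ :\ B\multimap C.$$
Put $[\,]=\langle{!\lambda x.x},{!\lambda x.x}\rangle$ and $[y_1,\dots,y_m]=\langle y_1,\dots,y_m,[\,]\rangle$. These tuples have linear types, even when $m=0$. The notation $\lambda[\vec y].N$ takes such a tuple apart and discards its two boxes.

For a finite tree $\tau$ of type $A$ over $K$, we define a program $N_\tau$ with one free variable $x_i$ for each $i\in K$. Write $x_K$ for the list of these variables.

- For $\bot$, take $\mathsf{loop}\,[x_K]$.
- For $\mathsf{new}(i)(\tau')$, take $(\lambda x_i.N_{\tau'})\,\mathsf{new}$.
- For $c(\vec\imath)(\tau')$, rebind the variables $x_{\vec\imath}$ to the result of $c\,\langle x_{\vec\imath}\rangle$, and continue with $N_{\tau'}$.
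- For $\mathsf{test}(i)(\tau_0,\tau_1)$, let $\vec y=x_{K\setminus\{i\}}$ and take
$$(\mathsf{if}\,x_i\,\mathsf{then}\,\lambda[\vec y].N_{\tau_1}\,\mathsf{else}\,\lambda[\vec y].N_{\tau_0})\,[\vec y].$$
- For $\mathsf{ret}(\vec\imath)$, take a tuple of shape $A$ with $x_{\vec\imath}$ at its $\alpha$-leaves. At a leaf $F$, put $\lambda z.\,\mathsf{loop}\,\langle z,[\vec w]\rangle$, omitting $z$ from the argument if it is duplicable. At a leaf $!F$, put the promotion of such a term. The list $\vec w$ is empty, except at one leaf $F$, where it contains the variables of the live addresses not returned.

In the last case, unreturned addresses exist only if $A$ is not ground, so a suitable leaf exists. By induction, $\mathrm{tree}(N_\tau)=\tau$.

### B.2 The Laws $(a,b)$

Suppose that $(a,b)\notin D$, and that its law fails for $\ell$, $\ell'$ and $(\tau_{jj'})$. Let $\vec y$ list the variables for $K\cdot\ell\cdot\ell'$. Define the closed terms
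$$H_{jj'}={!\lambda[\vec y].N_{\tau_{jj'}}},\qquad \mathsf{sel}_j=\lambda g_0.\lambda g_1.\,{!(\mathsf{der}\,g_j)}.$$
According to the form of $\ell$, let $G_\ell$ be
$$\mathsf{new},\qquad c\,\langle x_{\vec\imath}\rangle,\qquad\text{or}\qquad \mathsf{if}\,x_i\,\mathsf{then}\,{!\mathsf{sel}_1}\,\mathsf{else}\,{!\mathsf{sel}_0}.$$
Consider the program
$$Q=\mathsf{let}\,\langle u,u'\rangle=\langle G_\ell,G_{\ell'}\rangle\,\mathsf{in}\,(\lambda h.\,\mathsf{der}\,h\;[\vec y])\,H.$$
For an allocation or update, $u$ is a pattern which binds the variables of the resulting addresses. For a test, it is a duplicable variable holding the selector. The same convention applies to $u'$.

The term $H$ selects $H_{jj'}$. If both labels are tests, it is
$$\mathsf{der}\,u\;(\mathsf{der}\,u'\,H_{00}\,H_{01})\;(\mathsf{der}\,u'\,H_{10}\,H_{11}).$$
If a label is not a test, the corresponding selection is omitted. Then $\mathrm{tree}(Q)=\ell(\ell'(\tau_{jj'})_{j'})_j$.

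**Lemma 20.** The machine $\mathcal M_D(Q)$ has a fair schedule $S^*$ whose tree is $\mathrm{tree}(Q)$.

*Proof.* Follow $S_Q$. On a path where the evaluator enters the body of an instance of $\mathsf{loop}$, continue from that point with any fair schedule.

This instance is in tail position, and every abstraction evaluated earlier has been applied. Hence all address tokens, and all unfired generators of open scopes, lie inside it. From then on, the addresses only pass from one copy of its recursive box to the next. Its generators open only scopes inside it. Since $\mathsf{loop}$ contains no site, no further action occurs.

No terminal state is reached either, by Lemma 6, since the path of $S_Q$ is infinite. The continuation therefore has the tree $\bot$. ∎

Let $e'$ be the action of $G_{\ell'}$. It can be enabled from the initial state by silent moves alone. Its input addresses, if any, reach it directly from their binders. It needs the marks of the scouts $(b,b')$, and $b'\neq a$ for each of these because $(a,b)\notin D$. These scouts do not wait at the site of $G_\ell$. If that site is a conditional, they ignore its branches, which mention nothing.

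Perform these silent moves, fire $e'$, and continue with the corresponding residuals of $S^*$. This schedule is fair, and its tree is $\ell'(\ell(\tau_{jj'})_j)_{j'}$. Its value differs from $[\![Q]\!]$ by assumption.

### B.3 The Laws $(a,\Omega)$

Suppose that $(a,\Omega)\notin D$, and that $[\ell](\bot,\dots,\bot)\ne\bot$ at $K$ for a label $\ell$ named $a$. Define $G_\ell$ as before, but with both branches equal to $[\,]$ in the case of a test. Let $\vec y$ list the variables of $K$ not used by $G_\ell$, and take
$$Q=\mathsf{let}\,\langle w,u\rangle=\langle\mathsf{loop}\,[\,],G_\ell\rangle\,\mathsf{in}\,\mathsf{loop}\,\langle w,u,[\vec y]\rangle.$$
Here $w$ and $u$ are linear variables, and the last $\mathsf{loop}$ has result type $A$. The program diverges silently, so $[\![Q]\!]=\bot$.

Every scout $(a,b)$ has $b\ne\Omega$, and so ignores $\mathsf{loop}\,[\,]$. The action of $G_\ell$ can thus be enabled by silent moves. By Lemma 6, it fires on every fair path. It is the only action of the machine, and no terminal state is reachable. Every fair schedule therefore has the tree $\ell(\bot,\dots,\bot)$, whose value is not $\bot$. ∎

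## C Parallelism: Proof of Theorem 18

### C.1 Swapping Actions

Consider the segment of the run from $e$ to $e'$, and let $a$ be the name of $e$. Let $Z$ be the least set of transitions of this segment which contains $e$, and contains every transition that consumes or reads a place produced by a member of $Z$.

Since $e$ is not a test, it produces only its address tokens and its $\mathsf{done}$ mark. That mark is read only by scouts $(b,a)$. By induction, each silent member of $Z$ moves an address of $e$ or one of these scouts. Such moves open no scope, and the only marks they produce are the $\mathsf{ok}$ marks of these scouts.

By independence, $e'$ uses neither these addresses nor these marks. So $e'\notin Z$. The transitions outside $Z$ need nothing produced in $Z$ and, by Lemma 11, consume nothing needed by $Z$. We can therefore postpone all of $Z$ until after $e'$, reaching the same state. This proves item 1.

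### C.2 A Lower Bound on Rounds

A *complete path* is a finite path of a tree which ends in $\mathsf{ret}$, with its outcomes recorded. Identify complete paths up to renaming of allocated addresses and swaps of adjacent independent actions.

Let $X_K$ be the powerset of the set of these classes over $K$. Interpret $\mathsf{ret}$ as a singleton, and each label by prefixing it, with the relevant outcome, and taking unions. This effect structure respects $D$, and the value of a tree is its set of classes of complete paths. A $D$-correct implementation thus has the same classes as $\mathrm{tree}(P)$.

Rename the allocated addresses of a path apart. Its *dependence order* is the transitive closure of "earlier and not independent", and is an invariant of its class. Comparable actions must lie in different rounds. The number of rounds is therefore at least the height of this order.

### C.3 Test-Free Programs

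Under the hypothesis of item 2, all maximal runs are finite, by Lemma 6. By item 1, every linearization of the dependence order is the action sequence of a maximal run.

Consider a run with action sequence $w$, after which no silent move is enabled. Let $e$ be minimal among the remaining actions. Some maximal run begins with the actions $w$, followed by $e$.

Compare its prefix before $e$ with our run. By the diamond, our run can be extended by the events of that prefix which it lacks. These events are all silent, and no silent event is enabled, so it lacks none. By persistence, $e$ is enabled after our run.

Each round thus fires all the minimal remaining actions. The number of rounds is the height of the dependence order, which is optimal by C.2. This proves item 2.

### C.4 One Test

Let $c_0$ be binary, and let $c_1,c_2,c_3$ be unary. Take
$$P=\mathsf{if}\,c_3(c_3\,x)\,\mathsf{then}\,N_1\,\mathsf{else}\,N_0.$$
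Each branch allocates four addresses $p,q,p',q'$, performs the following actions, and returns the four addresses:

$$\begin{aligned}N_0:&\quad c_0(p,q),\ c_1(p),\ c_3(p),\ c_3(p),\ c_0(p',q'),\ c_2(q');\\ N_1:&\quad c_0(p,q),\ c_1(p),\ c_2(q),\ c_3(q),\ c_3(q).\end{aligned}$$

In rounds 1 to 3, an implementation can perform $c_3$, $c_3$ and the test on $x$. Alongside them, it can perform the allocations in round 1, $c_0(p,q)$ in round 2, and one of two actions in round 3.

- It can perform $c_1(p)$. Outcome $0$ is then completed in two more rounds.
- It can perform $c_2(q)$. Outcome $1$ is then completed in two more rounds. For outcome $0$, the pairs $(p,q)$ and $(p',q')$ exchange roles.

In either case the actions performed early form a prefix of both branches, up to renaming and swaps. Both implementations are therefore $\emptyset$-correct, by the commutation laws.

Suppose that a single $\emptyset$-correct implementation completes both outcomes in five rounds. By C.2, its test cannot occur before round 3, so its two paths share the first three rounds.

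Outcome $0$ has the chain $\mathsf{new},c_0,c_1,c_3,c_3$. This forces a $c_0$ in round 2, and $c_1$ on its first address in round 3. Outcome $1$ has the chain $\mathsf{new},c_0,c_2,c_3,c_3$. This forces a $c_0$ in round 2, and $c_2$ on its second address in round 3.

Outcome $1$ contains only one $c_0$, so these are the same action. On the path for outcome $0$, one occurrence of $c_0$ is thus followed by both $c_1$ and $c_2$ on its addresses. No occurrence of $c_0$ in $N_0$ has this property, which contradicts C.2. This proves item 3. ∎
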